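\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rsp}{\mathcal{R}}
\newcommand{\mat}{\mathcal{M}}
\newcommand{\lin}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\title{A simple example of an oriented matroid with disconnected realization space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tsukamoto's theorem that an oriented matroid
of rank 3 on 13 points can have a disconnected realization space.
The proof uses a half-turn of the plane and can be checked entirely by hand.
Moreover, it needs only 12 points.
\end{abstract}

\section{Matrices and Realization Spaces}

Let $X=(x_1,\dots,x_n)$ be a real $(3,n)$ matrix of rank $3$.
Its \emph{chirotope} is the function
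\[
\chi_X(i,j,k)=\sgn\det(x_i,x_j,x_k),\qquad 1\le i,j,k\le n,
\]
and its \emph{oriented matroid} is the pair $\{\chi_X,-\chi_X\}$.
This is an oriented matroid of rank $3$ on $n$ points.
We need only those which come from matrices; the general theory is in \cite{bjo}.
A set $\{i,j,k\}$ of three labels is \emph{dependent} if $\chi_X(i,j,k)=0$.
When the columns are viewed as points of the projective plane,
the dependent triples are the collinear ones.

\begin{dfn}
Let $\mat=\{\chi,-\chi\}$ be an oriented matroid.
The matrices $Y$ with $\chi_Y=\pm\chi$ are its realizations.
They form a subspace of $\R^{3n}$, whose quotient by the left action of
$GL(3,\R)$ is the realization space $\rsp(\mat)$.
\end{dfn}

The question whether $\rsp(\mat)$ must be connected goes back to
Ringel \cite{rin} in 1956.
Mn\"ev's universality theorem \cite{mne} gives a negative answer.
Explicit counterexamples on $14$ points are due to Suvorov \cite{suv} in 1988
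and to Richter-Gebert \cite{ric} in 1996.
In 2012, Tsukamoto \cite{tsu} lowered the number to $13$.
He describes the whole realization space by inequalities in three parameters.
This rests on the assertion that a short list of inequalities controls
the signs of all $286$ minors, after which the inequalities are solved.

The case $n=13$ of the following statement is the main theorem of \cite{tsu}.

\begin{thm}\label{main}
For every $n\ge 12$, some oriented matroid of rank $3$ on $n$ points,
without loops or parallel elements, has a disconnected realization space.
\end{thm}

Our proof neither parametrizes the realization space nor solves inequalities.
We deform a centrally symmetric configuration in two opposite directions.
Both deformations break one collinearity, and they break it to the same side.
A ratio of two parallel segments is greater than $1$ after one deformation
and less than $1$ after the other.
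It cannot equal $1$ in any realization, because that would restore the symmetry,
and with it the broken collinearity.

The idea of changing a single zero in the chirotope of a symmetric configuration
is taken from \cite{ric,tsu}; Tsukamoto's initial configuration is also
centrally symmetric.
A one-parameter family in which the critical determinant has a double zero
is used in \cite{ric}.
For unoriented matroids of rank $3$, Corey and Luber \cite{cl} showed that
singular complex realization spaces first occur on $12$ elements,
and a non-reduced example of theirs of that size is described in \cite{kl}.
Those matroids may also lead to disconnected examples,
but we know of no earlier statement of the case $n=12$.
None of these results is used below.
We do not treat the second theorem of \cite{tsu},
on a connected but reducible realization space.

\section{Construction of the example}

For $t\in\R$, let $x_1,\dots,x_{12}$ be the columns of
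\[
\setlength{\arraycolsep}{4pt}
\left(
\begin{array}{ccc|cc|ccc|cccc}
-2-t&0&4&-1&1&-4&2t &4+t&-3-t&2&3&5\\
1   &1&1&0 &0&-1&-3 &-2 &1   &1&1&1\\
1   &1&1&1 &1&1 &3+t&2+t&0   &0&0&0
\end{array}
\right).
\]
If $n>12$, choose constant vectors $x_{13},\dots,x_n$ one after another,
each outside the finitely many planes spanned by two earlier vectors at $t=0$.
Put $X(t)=(x_1,\dots,x_n)$.

Let $\lin$ consist of the triples contained in $\{9,10,11,12\}$,
the triple $\{1,2,3\}$, and the ten triples on the left below.
\[
\begin{array}{ll@{\qquad}r@{\;}l}
\{1,4,7\}, &\{3,7,10\}: &x_7   &=(6+t)x_4-3x_1=(3+t)x_3-(6+t)x_{10},\\
\{2,5,8\}, &\{4,8,9\}:  &x_8   &=(4+t)x_5-2x_2=(2+t)x_4-2x_9,\\
\{1,5,9\}, &\{2,6,10\}: &x_9   &=x_1-x_5,\qquad 2x_{10}=x_2-x_6,\\
\{3,5,11\},&\{4,6,11\}: &x_{11}&=x_3-x_5=x_4-x_6,\\
\{3,4,12\},&\{5,6,12\}: &x_{12}&=x_3-x_4=x_5-x_6.
\end{array}
\]
Every triple in $\lin$ is dependent for all $t$.
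For the ten displayed triples this follows from the relations on the right,
and for the others it is visible in the last two rows of the matrix.
On the other hand, subtracting multiples of $x_6$ from $x_7$ and $x_8$ gives
\begin{equation}\label{square}
\det(x_6,x_7,x_8)=
\begin{vmatrix}
-4&12+6t&12+5t\\
-1&t&t\\
1&0&0
\end{vmatrix}
=t^2 .
\end{equation}

Let $p_1,\dots,p_{12}$ be the twelve distinct projective points given by
$x_1,\dots,x_{12}$ at $t=0$.
Figure \ref{fig} shows them in the affine chart $\{(x,y,1)\}$.
The half-turn about the origin exchanges $p_i$ and $p_{9-i}$ for $i\le 8$,
and fixes the points $p_9,\dots,p_{12}$ at infinity.
This permutation of the labels preserves $\lin\cup\{\{6,7,8\}\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1.4cm]
\coordinate (p1) at (-2,1);  \coordinate (p2) at (0,1);
\coordinate (p3) at (4,1);   \coordinate (p4) at (-1,0);
\coordinate (p5) at (1,0);   \coordinate (p6) at (-4,-1);
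\coordinate (p7) at (0,-1);  \coordinate (p8) at (2,-1);
\fill[black!10] (p3)--(p4)--(p6)--(p5)--cycle;
\draw (p1)--(p3) (p6)--(p8) (p1)--(p7) (p2)--(p8);
\draw[dashed] (p3)--(p4)--(p6)--(p5)--cycle;
\draw[dashed] (p1)--(p5) (p4)--(p8) (p2)--(p6) (p3)--(p7);
\foreach \i in {1,...,8} \fill (p\i) circle (1.8pt);
\foreach \i in {1,2,3,5} \node[above] at (p\i) {$\i$};
\foreach \i in {4,6,7,8} \node[below] at (p\i) {$\i$};
\end{tikzpicture}
\caption{The configuration at $t=0$. The four pairs of parallel dashed lines
meet at $p_9,\dots,p_{12}$.}
\label{fig}
\end{figure}

\begin{prop}\label{same}
There is $\epsilon\in(0,1)$ such that the matrices $X(t)$ with $0<|t|\le\epsilon$
all have the same chirotope $\chi$.
Its dependent triples are exactly those in $\lin$.
\end{prop}

\begin{proof}
We first find the dependent triples of $X(0)$.
By construction, none contains a label greater than $12$.
The points $p_1,\dots,p_{12}$ lie on four lines:
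$y=1$, $y=0$, $y=-1$ and the line at infinity.
The triples on one of these lines are $\{1,2,3\}$, $\{6,7,8\}$
and those in $\{9,10,11,12\}$.

Any other collinear triple has its points on three different ones of these lines,
so it has a point on $y=1$ or on $y=-1$.
Up to the half-turn, it is therefore $\{i,j,k\}$ with $i\le3$ and $j,k\ge4$.
The inverse slopes $\Delta x/\Delta y$ of the lines $p_ip_j$ are as follows.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|ccccc|cccc}
 &p_4&p_5&p_6&p_7&p_8&p_9&p_{10}&p_{11}&p_{12}\\
 &(-1,0)&(1,0)&(-4,-1)&(0,-1)&(2,-1)&&&&\\ \hline
p_1=(-2,1)&-1&-3&1&-1&-2&-3&2&3&5\\
p_2=(0,1) & 1&-1&2& 0&-1&-3&2&3&5\\
p_3=(4,1) & 5& 3&4& 2& 1&-3&2&3&5
\end{array}
\]
Collinear triples correspond to repetitions within a row. These give
\[
\{1,4,7\},\ \{1,5,9\},\ \{2,5,8\},\ \{2,6,10\},\
\{3,4,12\},\ \{3,5,11\},\ \{3,7,10\},
\]
which belong to $\lin$, as do their images under the half-turn.
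Thus $\{6,7,8\}$ is the only dependent triple of $X(0)$ outside $\lin$.

Now let $t\neq0$ be small.
The determinants indexed by $\lin$ remain zero,
and $\det(x_6,x_7,x_8)$ is positive by Eq.~(\ref{square}).
Every other triple has nonzero determinant at $t=0$,
and keeps its sign by continuity.
\end{proof}

Our example is $\mat=\{\chi,-\chi\}$.
Every pair of labels lies in a triple outside $\lin$,
so $\mat$ has no loops or parallel elements.

Let $Y=(y_1,\dots,y_n)$ be any realization of $\mat$,
and let $q_1,\dots,q_n$ be the corresponding distinct projective points.
The points $q_9,\dots,q_{12}$ lie on a line which avoids $q_1,\dots,q_8$.
Take it as the line at infinity.
The triples of $\lin$ through $11$ and $12$ then say that
$q_3q_5\parallel q_4q_6$ and $q_3q_4\parallel q_5q_6$.
Since $\{3,4,5\}\notin\lin$, the quadrilateral $q_3q_4q_6q_5$ is a parallelogram.
With its center as the origin, we have
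\begin{equation}\label{center}
q_6=-q_3,\qquad q_5=-q_4 .
\end{equation}
The triples $\{1,5,9\}$ and $\{4,8,9\}$ say that $q_1q_5\parallel q_4q_8$.
Hence there is a unique real number $\lambda(Y)$ with
\begin{equation}\label{ratio}
q_4-q_8=\lambda(Y)\,(q_1-q_5).
\end{equation}
Explicitly, write $[i,j,k]=\det(y_i,y_j,y_k)$, represent $q_i$ by
$y_i/[i,9,10]$ for $i\le 8$, and apply $\det(y_4,y_5,\,\cdot\,)$ to Eq.~(\ref{ratio}).
We obtain
\[
\lambda(Y)=-\frac{[4,5,8]\,[1,9,10]}{[4,5,1]\,[8,9,10]} .
\]
This expression is $GL(3,\R)$-invariant and its denominator vanishes on no realization.
So $\lambda$ is a continuous function on $\rsp(\mat)$.

\begin{prop}\label{gap}
The function $\lambda$ does not take the value $1$ on $\rsp(\mat)$.
\end{prop}

\begin{proof}
Suppose that $\lambda(Y)=1$.
Then $q_8=-q_1$ by Eqs.~(\ref{center}) and (\ref{ratio}).
The half-turn $q\mapsto-q$ fixes the point $q_{10}$ at infinity,
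so it carries the lines $q_5q_8$ and $q_6q_{10}$
to the lines $q_4q_1$ and $q_3q_{10}$.
The first two lines are distinct because $\{5,6,8\}\notin\lin$,
and hence so are the last two.
According to $\lin$, the first two meet at $q_2$ and the last two at $q_7$.
Therefore $q_7=-q_2$.

Thus the half-turn carries the collinear points $q_1,q_2,q_3$ to $q_8,q_7,q_6$.
This contradicts $\{6,7,8\}\notin\lin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{same}, both $X(\epsilon)$ and $X(-\epsilon)$ realize $\mat$.
The relations $x_8=(2+t)x_4-2x_9$ and $x_9=x_1-x_5$ give
\[
x_4-\frac{x_8}{2+t}=\frac{2}{2+t}\,(x_1-x_5),
\qquad\text{that is,}\qquad
\lambda(X(t))=\frac{2}{2+t}.
\]
Hence $\lambda(X(\epsilon))<1<\lambda(X(-\epsilon))$.
By Proposition \ref{gap}, the space $\rsp(\mat)$ is the disjoint union of
the two nonempty open sets $\{\lambda<1\}$ and $\{\lambda>1\}$.
\end{proof}

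\end{document}
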